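\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rx}{\R[\underline{x}]}
\newcommand{\sy}{\mathcal{S}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gram}{Gram}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\interior}{int}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
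\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Face Lattices of Gram Spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sum of squares representations of a real form $f$ of degree $2d$ in $n$ variables make up a convex body, its Gram spectrahedron. We prove that the face lattice of this body, regarded as an abstract partially ordered set, determines $f$ up to a linear change of coordinates. This holds for every $f$ in the interior of the sums of squares cone, for all but finitely many pairs $(n,d)$ with $n\ge 2$ and $d\ge 4$. In the same range, every affine isomorphism of Gram spectrahedra comes from a change of coordinates. We also show that general spectrahedra, in a wide range of dimensions, are determined up to projective equivalence by their face lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{n,2d}\subseteq\Rx_{2d}$ be the cone of sums of squares of forms of degree $d$ in $\underline x=(x_1,\dots,x_n)$. A representation $f=\sum p_i^2$ is recorded, up to an orthogonal substitution of the $p_i$, by the tensor $\sum p_i\otimes p_i$ \cite{clr}. These tensors form the Gram spectrahedron
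\[
\gram(f)=\{\theta\in\sy\Rx_d\colon \theta\succeq0,\ \mu(\theta)=f\},
\]
where $\mu$ is the multiplication map. Its faces correspond to the subspaces that occur as $\spn(p_1,p_2,\dots)$ in such a representation \cite{rg,scheiderer}.

The faces are best understood in small cases. For ternary quartics, Plaumann, Sturmfels and Vinzant \cite{psv} related the eight points of rank $3$ to the bitangents of the curve $\{f=0\}$. Vill \cite{vill} proved that the graph on these points is the same for all smooth nonnegative quartics, and he determined the ranks and dimensions of the other faces. He also found that the facial structure carries some information about the curve: a face of dimension $1$ forces an automorphism of order $2$. For general binary forms, Scheiderer \cite{scheiderer} determined the ranks of the extreme points, and Mayer \cite{mayer} constructed polyhedral faces. Bounds on the dimensions of faces in any number of variables are proved in \cite{villdim}, and \cite{cpsv} is a survey.

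These results mostly concern features that all general forms of a given format have in common. They leave open whether general forms have the same facial structure, and if they do not, how much of $f$ can be read from it. We show that all of $f$ can.

\begin{thm*}
Let $N=\dim\Rx_d$ and $M=\dim\Rx_{2d}$, and assume $N^2\ge 64M$. For $f,f'\in\interior\Sigma_{n,2d}$ the following are equivalent:
\begin{enumerate}
\item The face lattices of $\gram(f)$ and $\gram(f')$ are isomorphic.
\item $\gram(f)$ and $\gram(f')$ are affinely isomorphic.
\item $f'=f\circ A$ for some $A\in\GL_n(\R)$.
\end{enumerate}
\end{thm*}

This follows from Theorem~\ref{thm:gram}. The isomorphism in (i) is only a bijection that preserves inclusions in both directions. It is not assumed to be continuous, or to preserve ranks or dimensions. The forms need not be general or smooth. It follows that the facial structure is constant on no open set of forms, and that the affine symmetries of $\gram(f)$ are exactly the real symmetries of $f$ (Corollary~\ref{cor:final}).

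The inequality $N^2\ge64M$ holds for all but finitely many $(n,d)$ with $n\ge2$ and $d\ge4$. Some restriction is needed, since the statement fails for binary sextics. Our method does not cover forms of degree $4$ or $6$ (Remark~\ref{rem:range}).

The proof applies to other spectrahedra as well (Theorem~\ref{thm:main}). For example, among general spectrahedra of $N\times N$ matrices cut out by $M$ affine equations, where $2N-1\le M\le N^2/64$, the face lattice determines the projective equivalence class. Polytopes behave very differently: one face lattice can have an arbitrarily complicated space of realizations \cite{richter}.

The argument has two parts. The face lattice of the full psd cone is a projective geometry \cite{bc}, and the large faces of our spectrahedra form an open piece of this geometry. The fundamental theorem of projective geometry turns a lattice isomorphism into a linear map on part of this piece. However, these faces persist when $f$ is perturbed. To recover $f$ we go down to the largest rank at which the subspaces belonging to faces no longer fill an open subset of the Grassmannian. There they form a submanifold, and we recover the Gram tensors from its second order behaviour.

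Section~\ref{sec:faces} sets up the description of faces by subspaces. Section~\ref{sec:dim} contains the dimension counts that produce the faces we need. The two parts of the argument are carried out in Sections~\ref{sec:large} and~\ref{sec:rigid}. In Section~\ref{sec:gram} we return to sums of squares.

\section{Facial structure of spectrahedra}\label{sec:faces}

We use standard facts on dimension, choice functions and stratification of semi-algebraic sets without comment, see \cite{bcr}. Put $t(k)=\binom{k+1}{2}$.

Let $V$ be a real vector space of dimension $N$. We write $\Gr_k$ for the Grassmannian of $k$-dimensional subspaces of $V$ and $g_k=k(N-k)$ for its dimension. The space $\sy V$ of symmetric tensors is dual to the space of symmetric bilinear forms on $V$, via $\langle\ell,p\otimes p\rangle=\ell(p,p)$. The radical of a bilinear form $\ell$ is denoted by $\rad\ell$. A psd tensor $\theta=\sum p_i\otimes p_i$ has \emph{image} $\im\theta=\spn(p_1,p_2,\dots)$.

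Fix a linear subspace $L\subseteq\sy V$ of codimension $M-1\ge1$ that contains a positive definite tensor, and let $\Lambda=L^\perp$. Then $\dim\Lambda=M-1$, and every nonzero $\ell\in\Lambda$ is indefinite. Let $L^+$ be the cone of psd tensors in $L$. For a subspace $U\subseteq V$ put
\[
\Lambda_U=\{\ell\in\Lambda\colon \ell|_U=0\},
\]
where $\ell|_U$ denotes the restriction to $U\times U$.

\begin{dfn}
A subspace $U\subseteq V$ is called
\begin{enumerate}
\item \emph{facial} if $U=\im\theta$ for some $\theta\in L^+$,
\item \emph{stable} if there is no $0\neq\ell\in\Lambda$ with $\ell|_U\succeq0$,
\item \emph{transversal} if there is no $0\ne\ell\in\Lambda$ with $U\subseteq\rad\ell$.
\end{enumerate}
The set of facial subspaces of dimension $k$ is denoted by $\cF_k\subseteq\Gr_k$.
\end{dfn}

By \cite{rg}, see also \cite{scheiderer}, the map $U\mapsto L^+\cap\sy U$ is an isomorphism from the poset of facial subspaces onto the face lattice of $L^+$. This is also the face lattice of any compact base of $L^+$. Sums of facial subspaces are facial. Transversality is the nondegeneracy condition of \cite{aho}.

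\begin{example}\label{ex:gram}
Let $V=\Rx_d$ and $f\in\interior\Sigma_{n,2d}$. Then $L_f=\mu^{-1}(\R f)$ contains a positive definite tensor, and $\gram(f)$ is a compact base of $L_f^+$ \cite[\S1]{cpsv}. Here $M=\dim\Rx_{2d}$. The space $\Lambda$ consists of the bilinear forms $(p,q)\mapsto\ell(pq)$, where $\ell$ is a linear functional on $\Rx_{2d}$ with $\ell(f)=0$.
\end{example}

\begin{lem}\label{lem:stable}
Let $U\in\Gr_k$ with $k\ge1$.
\begin{enumerate}
\item $U$ is facial if and only if $\ell|_U\succeq0$ implies $\ell|_U=0$ for $\ell\in\Lambda$. The corresponding face of $L^+$ has dimension $t(k)-M+1+\dim\Lambda_U$.
\item $U$ is stable if and only if it is facial and $\Lambda_U=0$. In this case $t(k)\ge M$, and every subspace containing $U$ is stable.
\item The stable subspaces of dimension $k$ form the interior of $\cF_k$ in $\Gr_k$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $L\cap\sy U$ is the annihilator of $\Lambda|_U$. By separation, it contains a tensor that is positive definite in $\sy U$ exactly when $\Lambda|_U$ contains no nonzero psd form. This gives (i), and (ii) follows.

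Stability is an open condition, because the unit sphere of $\Lambda$ is compact. Suppose that $U$ is facial but not stable, and take $0\ne\ell\in\Lambda_U$. Choose $v\in V$ with $\ell(v,v)\neq0$, a hyperplane $U_1\subseteq U$ with $\ell(U_1,v)=0$, and $p\in U\smallsetminus U_1$. For small $s\ne0$ the form $\ell$ has rank one on $U_1+\R(p+sv)$. By (i), this subspace is not facial.
\end{proof}

\begin{dfn}
A \emph{chart of rank $k$} is a pair $(\cU,\theta)$ with the following properties. The set $\cU$ is a nonempty, relatively open, semi-algebraic subset of $\cF_k$, it is a connected smooth submanifold of $\Gr_k$, and all its members are transversal. The map $\theta\colon\cU\to L^+$ is smooth and semi-algebraic with $\im\theta(U)=U$.
\end{dfn}

Every nonempty, relatively open, semi-algebraic set of transversal members of $\cF_k$ contains a chart of the same dimension.

We use the following coordinates near a point $U$ of a chart. Write $\theta(U)=\sum_{i=1}^k a_i\,p_i\otimes p_i$ with $a_i>0$, and fix a complement $P$ of $U$ in $V$. The subspaces near $U$ are $\spn(p_1+v_1,\dots,p_k+v_k)$ with $v\in P^k$. Along a smooth curve $v(s)$ in $\cU$ with $v(0)=0$, the tensor $\theta$ has the form
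\[
\sum_{i,j} a_{ij}(s)\,(p_i+v_i(s))\otimes(p_j+v_j(s)),\qquad a_{ij}=a_{ji},\quad a_{ij}(0)=a_i\delta_{ij}.
\]
So if a symmetric bilinear form $\ell$ satisfies $\ell|_U=0$ and annihilates $\theta(\cU)$, then
\begin{equation}\label{eq:curve}
\sum_{i,j}a_{ij}(s)\Bigl(2\ell\bigl(p_i,v_j(s)\bigr)+\ell\bigl(v_i(s),v_j(s)\bigr)\Bigr)=0 .
\end{equation}

\begin{lem}\label{lem:tangent}
The tangent space of $\cU$ at $U$ is
\[
T=\Bigl\{v\in P^k\colon \sum_i a_i\,\ell(p_i,v_i)=0\ \text{ for all }\ell\in\Lambda_U\Bigr\}.
\]
In particular, $\cU$ has codimension $\dim\Lambda_U$ in $\Gr_k$.
\end{lem}

\begin{proof}
The linear term of \eqref{eq:curve} shows that tangent vectors lie in $T$. Conversely, let $v\in T$. The tensor $\xi=\sum a_i(p_i\otimes v_i+v_i\otimes p_i)$ lies in $\Lambda_U^\perp=L+\sy U$, so $\xi+\eta\in L$ for some $\eta\in\sy U$. The tensor $\xi+\eta$ is tangent at $\theta(U)$ to the manifold of psd tensors of rank $k$. The conormal space of this manifold consists of the forms whose radical contains $U$, so the manifold meets $L$ transversally at $\theta(U)$. Hence $\xi+\eta$ is tangent to a curve of rank $k$ tensors in $L^+$. Their images form a curve in $\cU$ with tangent vector $v$.

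Finally, distinct $\ell\in\Lambda_U$ give distinct functionals on $P^k$, because $U$ is transversal.
\end{proof}

\section{Dimensions of families of faces}\label{sec:dim}

Let $D(m)$ be the dimension of the variety of forms of rank $m$ in $\Lambda\otimes\C$.

\begin{dfn}
We call $L$ \emph{admissible} if $2N-1\le M\le N^2/64$ and
\begin{equation}\label{eq:adm}
D(m)\le M-M\Bigl(1-\frac mN\Bigr)^2\qquad(0\le m\le N).
\end{equation}
\end{dfn}

\begin{example}\label{ex:general}
Forms of rank $m$ have codimension $t(N-m)$ among all symmetric bilinear forms. For $M\le N^2/2$ this number is at least $M(1-m/N)^2$. So if $2N-1\le M\le N^2/64$, a general subspace $L$ of codimension $M-1$ that contains a positive definite tensor is admissible.
\end{example}

In the rest of this section $L$ is admissible. We define $r$ and $\kappa$ by
\[
t(r)<M\le t(r+1),\qquad \kappa=2M/N.
\]
By \eqref{eq:adm} we have $D(m)\le\kappa m$. From $N^2\ge64(2N-1)$ we get $N\ge128$, hence $M\ge255$ and $r\ge22$. Together with $N^2>32r(r+1)$ and $\kappa\le(r+1)(r+2)/N$, this gives
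\begin{equation}\label{eq:num}
N>4\sqrt2\,r,\qquad N>\tfrac{11}{2}(r+1),\qquad 3<\kappa<\tfrac14(r+1).
\end{equation}

\begin{lem}\label{lem:iso}
Let $\ell$ be a symmetric bilinear form of rank $m$ on $V$. Consider the $U\in\Gr_k$ with $\ell|_U=0$ whose image in $V/\rad\ell$ has dimension $e$. If such $U$ exist, then $e\le m/2$, and they form a set of codimension at least
\[
(k-e)(m-e)+t(e)\ \ge\ \min\bigl\{t(k),\ \tfrac14m(k+1)\bigr\}.
\]
\end{lem}

\begin{proof}
Put $j=k-e$. There are $j(N-m-j)$ parameters for $U\cap\rad\ell$. The image of $U$ is totally isotropic for a nondegenerate form, so $e\le m/2$ and the image has at most $e(m-e)-t(e)$ parameters. There are $e(N-m-j)$ further parameters for $U$. Subtracting the total from $g_k$ gives the left-hand side. This is at least
\[
\sum_{i=1}^k\min\{i,\tfrac m2\}\ \ge\ t(k)\min\{1,\tfrac{m}{2k}\}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:chart}
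Let $(\cU,\theta)$ be a chart of rank $k\ge r$.
\begin{enumerate}
\item If $k>r$, then all members of $\cU$ are stable.
\item If $k=r$, then the $U$ for which $\Lambda_U$ contains a form of rank greater than $4r$ are dense in $\cU$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tangent}, the number $c=\dim\Lambda_U$ is the codimension of $\cU$. If $c=0$, the members of $\cU$ are stable, which forces $k>r$. Assume $c\ge1$. The pairs $(U,\ell)$ with $U\in\cU$ and $0\ne\ell\in\Lambda_U$ form a set of dimension $g_k$. For some $m\ge1$, the pairs with $\rk\ell=m$ have this dimension too. Projecting to $\ell$ and using Lemma~\ref{lem:iso}, we get
\[
D(m)\ge\min\bigl\{t(k),\tfrac14m(k+1)\bigr\}.
\]
Since $D(m)\le\kappa m<\frac14m(k+1)$, it follows that $t(k)\le D(m)\le M-1$. Hence $k=r$, which proves (i).

Moreover $D(m)\ge t(r)\ge Mr/(r+2)$. Now \eqref{eq:adm} gives $(1-m/N)^2\le2/(r+2)\le1/12$. Therefore $m>(1-1/\sqrt{12})\,4\sqrt2\,r>4r$. The argument applies to arbitrarily small charts inside $\cU$, which proves (ii).
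\end{proof}

Since $L$ is not assumed to be general, we have to rule out that the rank drops by two or more along the whole boundary of a typical face. The comparison of two incidence varieties in the next proof is the one that underlies the geometric rank of tensors \cite{kmz}.

\begin{lem}\label{lem:corank}
Let $r<k\le N$. The pairs $(\R_+\theta,Z)$ with $0\ne\theta\in L^+$, $Z\in\Gr_k$, $\im\theta\subseteq Z$ and $\rk\theta\le k-2$ form a set of dimension at most $g_k+t(k)-M-2$.
\end{lem}

\begin{proof}
Let $R_i$ be the set of rays of rank $i$ in $L^+$. For each of them, $Z$ varies in a family of dimension $(k-i)(N-k)$. So we have to show
\begin{equation}\label{eq:goal}
\dim R_i\le i(N-k)+t(k)-M-2\qquad(1\le i\le k-2).
\end{equation}
Let $X_i$ be the complex cone of all $(p_1,\dots,p_i)\in(V\otimes\C)^i$ with $\sum p_h\otimes p_h\in L\otimes\C$. Dividing by the orthogonal group and by scalars gives
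\[
\dim R_i\le\dim X_i-t(i-1)-1.
\]

After a linear change of coordinates, $X_{2j}$ consists of the pairs $(a,b)$ of $j$-tuples with $\sum\ell(a_h,b_h)=0$ for all $\ell\in\Lambda$. For fixed $a$, the solutions $b$ form a space of dimension $jN-M+1+\nu(a)$, where $\nu(a)$ is the dimension of the space of all $\ell\in\Lambda\otimes\C$ with $a_1,\dots,a_j\in\rad\ell$. Thus $\dim X_{2j}$ is $jN-M+1$ plus the dimension of the variety of these pairs $(a,\ell)$. We sort the pairs by $u=\dim\rad\ell$ and use \eqref{eq:adm}. This yields
\[
\dim X_{2j}-1\le jN+\max_{0\le u\le N}\Bigl(ju-\frac{Mu^2}{N^2}\Bigr)\le
\begin{cases}2jN-M&\text{if }j\ge\kappa,\\[2pt] jN\bigl(1+\frac{j}{2\kappa}\bigr)&\text{if }j<\kappa.\end{cases}
\]
Also $\dim X_{2j+1}\le\dim X_{2j}+N$, since $X_{2j}$ is cut out of the cone $X_{2j+1}$ by $N$ linear equations.

Put $j=\lfloor i/2\rfloor$. If $j\ge\kappa$, then $\dim R_i\le iN-M-t(i-1)$. This equals $i(N-k)+t(k)-M-t(k-i)$, and $t(k-i)\ge3$. So \eqref{eq:goal} holds.

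If $j<\kappa$, then $\dim R_i\le\dim X_i-1\le\frac45iN$. For even $i$ and for odd $i\ge5$ this follows from $1+j/(2\kappa)\le\frac32$. For $i=3$ it follows from $\kappa>3$, and for $i=1$ from $X_1\times X_1\subseteq X_2$. In this case $i<2\kappa+1<r$, so the right-hand side of \eqref{eq:goal} increases with $k$ for $k\ge r+1$. By \eqref{eq:num} and $N\ge128$, it is at least
\[
i(N-r-1)-2>\tfrac9{11}iN-2>\tfrac45iN.\qedhere
\]
\end{proof}

We will control a lattice isomorphism only on part of the lattice, so we need faces inside a prescribed part.

\begin{dfn}
A \emph{window} for $L$ is a nonempty open convex semi-algebraic cone $\Omega\subseteq V^\vee\smallsetminus\{0\}$ such that the hyperplane $w^\perp$ is facial for all $w\in\Omega$. A subspace of $V$ lies \emph{below} $\Omega$ if it is contained in $w^\perp$ for some $w\in\Omega$.
\end{dfn}

These hyperplanes are stable by Lemma~\ref{lem:stable}(iii). For $k<N$, the $k$-dimensional subspaces below $\Omega$ form an open subset of $\Gr_k$. It is connected, being the image of a Grassmann bundle over $\Omega$.

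\begin{prop}\label{prop:descent}
There is a stable subspace of dimension $r+1$. For every window $\Omega$ the following hold.
\begin{enumerate}
\item There is a stable subspace of dimension $r+1$ below $\Omega$.
\item The members of $\cF_r$ below $\Omega$ form a set of codimension at most $r+1$ in $\Gr_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cO\subseteq\Gr_k$ be a nonempty open semi-algebraic set of stable subspaces, and assume $t(k)>M$. For $Z\in\cO$, the rays in the relative boundary of the face belonging to $Z$ form a set of dimension $t(k)-M-1$. By Lemma~\ref{lem:corank}, every $Z\in\cO$ outside a subset of smaller dimension has a facial hyperplane.

Suppose $k\ge r+2$. The hyperplanes $U$ of the spaces $Z\in\cO$ form an open subset of $\Gr_{k-1}$. Each such $U$ is transversal: if $\ell\in\Lambda$ and $U\subseteq\rad\ell$, then $\ell|_Z$ has rank at most one, so $\ell=0$ because $Z$ is stable. Hence this open set contains a chart of rank $k-1$. By Proposition~\ref{prop:chart}(i), some $Z\in\cO$ has a stable hyperplane. Descending induction, starting from $V$, gives the first assertion. Starting from the hyperplanes $w^\perp$ with $w\in\Omega$, it gives (i).

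For (ii), let $\mathcal G\subseteq\Gr_{r+1}$ be the set of subspaces below $\Omega$. We claim that the $Z\in\mathcal G$ with a facial hyperplane form a set of codimension at most one. If $t(r+1)>M$, this follows from (i) and the first paragraph.

Assume $t(r+1)=M$. The set $\mathcal A$ of all $Z\in\mathcal G$ that contain a nonzero facial subspace is closed in $\mathcal G$, and it has interior points by (i). It is not all of $\mathcal G$. Indeed, a general $\ell\in\Lambda$ has rank greater than $N/2\ge2r+3$ by \eqref{eq:adm}. So $\ell$ is definite on a subspace of dimension $r+2$, hence on a member of $\mathcal G$, and this member is not in $\mathcal A$.

The boundary of $\mathcal A$ therefore disconnects $\mathcal G$, so it has codimension one. A subspace $Z$ in this boundary is not stable. Either $Z$ is not facial, or its face of $L^+$ has dimension at least two by Lemma~\ref{lem:stable}. In both cases $Z$ properly contains a nonzero facial subspace. By Lemma~\ref{lem:corank}, this subspace is a hyperplane of $Z$ unless $Z$ lies in a set of codimension at least two. The claim follows.

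A subspace of dimension $r$ lies in an $(N-r-1)$-dimensional family of spaces $Z$. So the set in (ii) has dimension at least $g_{r+1}-1-(N-r-1)=g_r-r-1$.
\end{proof}

\section{Large faces}\label{sec:large}

In this section we extract a linear map from a lattice isomorphism. We use the fundamental theorem of projective geometry in the following form, see \cite{faure}. An injective map between real projective planes that preserves collinearity and non-collinearity is induced by a map that is semilinear over a field homomorphism $\R\to\R$. Since the identity is the only such homomorphism, the map is linear. Local versions of the theorem for continuous maps can be found in \cite{shiffman}. We have no continuity assumption, so we argue directly.

\begin{prop}\label{prop:linear}
Let $L\subseteq\sy V$ and $L'\subseteq\sy V'$ be admissible, and let $\Psi$ be an isomorphism between their posets of facial subspaces. Then $V'$ can be identified linearly with $V$ in such a way that the following holds for some common window $\Omega$ of $L$ and $L'$. The spaces $L$ and $L'$ have the same facial subspaces below $\Omega$, and $\Psi$ fixes each of them.
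\end{prop}

\begin{proof}
We may assume $\dim V'\le\dim V=N$. Call $W\subseteq V^\vee$ a \emph{kernel} if $W^\perp$ is facial, and similarly for $V'$. We regard $\Psi$ as an isomorphism of the posets of kernels. Intersections of kernels are kernels, so $\Psi$ preserves intersections. Also $\Psi(0)=0$.

\emph{Step 1: $\Psi$ preserves the dimension on an open set of $3$-dimensional kernels.}
Suppose that $W^\perp$ is stable, so that all subspaces of $W$ are kernels. Put $\epsilon(W)=\dim\Psi(W)-\dim W$. Applying $\Psi$ to a complete flag in $W$ shows $\epsilon(W)\ge0$. If $W=W_1\oplus W_2$, then $\Psi(W_1)$ and $\Psi(W_2)$ are subspaces of $\Psi(W)$ with zero intersection. Hence
\[
\epsilon(W)\ge\epsilon(W_1)+\epsilon(W_2).
\]

By Proposition~\ref{prop:descent} there is such a $W$ of dimension $N-r-1$, and $N-r-1\ge3(r+2)$ by \eqref{eq:num}. Write $W=W_0\oplus W_1\oplus\dots\oplus W_{r+2}$ with $\dim W_i=3$ for $i\ge1$. Suppose that each of $W_1,\dots,W_{r+2}$ is a limit of $3$-dimensional spaces with $\epsilon>0$. Since stability is open, we can replace the summands by such spaces and obtain a kernel $\widetilde W$ of dimension $N-r-1$ with $\epsilon(\widetilde W)\ge r+2$. Then $\dim\Psi(\widetilde W)>N$, which is impossible.

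So there is a nonempty open set $\mathcal P$ of $3$-dimensional spaces $W$ with $W^\perp$ stable and $\dim\Psi(W)=3$. For $W\in\mathcal P$, the map $\Psi$ preserves the dimensions of all subspaces of $W$. By the fundamental theorem, it is induced on them by a linear isomorphism $\gamma_W\colon W\to\Psi(W)$.

\emph{Step 2: the maps $\gamma_W$ give one linear map.}
Let $e_0,e_1,e_2$ be a basis of a member of $\mathcal P$. Choose open convex semi-algebraic cones $\Omega_0\ni e_0$ and $\Omega\ni e_1$ such that $\spn(a,b,e_2)\in\mathcal P$ for all $a\in\Omega_0$ and $b\in\Omega$. For these spaces $W$, scale the maps $\gamma_W$ so that they all take the same value at $e_2$. Any two of them are proportional on their common domain, and hence equal there. So they define a map $\gamma$ on the union of these spaces.

For small $b,b'\in\Omega$ we have $e_0+b\in\Omega_0$, and therefore
\[
\gamma(e_0)+\gamma(b+b')=\gamma(e_0+b+b')=\gamma(e_0+b)+\gamma(b')=\gamma(e_0)+\gamma(b)+\gamma(b').
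\]
Since $\gamma$ is homogeneous, it is additive on all of $\Omega$. Thus $\gamma|_\Omega$ extends to a linear map $\Gamma\colon V^\vee\to V'^\vee$ with $\Psi(\R w)=\R\Gamma(w)$ for $w\in\Omega$. As $\Psi$ is injective and $\Omega$ is open, $\Gamma$ is injective. So it is an isomorphism, and we use it to identify $V'$ with $V$. Then $\Omega$ is a window for both $L$ and $L'$.

\emph{Step 3.} A kernel $W$ for $L$ that meets $\Omega$ is spanned by $W\cap\Omega$. Hence $W\subseteq\Psi(W)$. In the same way, $W'\subseteq\Psi^{-1}(W')$ for every kernel $W'$ for $L'$ that meets $\Omega$. Together these inclusions give $\Psi(W)=W$ and $\Psi^{-1}(W')=W'$.
\end{proof}

\section{Recovering the spectrahedron}\label{sec:rigid}

The aim of this section is the following theorem.

\begin{thm}\label{thm:main}
Let $L\subseteq\sy V$ and $L'\subseteq\sy V'$ be admissible. If the cones $L^+$ and $L'^+$ have isomorphic face lattices, then some linear isomorphism $V\to V'$ carries $L$ onto $L'$.
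\end{thm}

After Proposition~\ref{prop:linear}, the difficulty is that a face tells us only the image of a tensor. We first show that the way in which the images vary determines the tensors themselves.

\begin{prop}\label{prop:second}
Let $L,L'\subseteq\sy V$ be admissible, and let $r$ be the integer attached to $L$. Let $\cU\subseteq\Gr_r$ have codimension $c\le r+1$. Suppose that $(\cU,\theta)$ is a chart for $L$ and that $(\cU,\theta')$ is a chart for $L'$. Then $\theta(U)$ and $\theta'(U)$ are proportional for all $U\in\cU$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:chart}(ii) and continuity, we may assume that there is $\ell\in\Lambda_U$ with $\rk\ell>4r$. Choose a basis of $U$ with
\[
\theta(U)=\sum_{i=1}^r p_i\otimes p_i,\qquad\theta'(U)=\sum_{i=1}^r a_i\,p_i\otimes p_i,\qquad a_i>0.
\]
Lemma~\ref{lem:tangent} gives two descriptions of the tangent space $T\subseteq P^r$ of $\cU$. Comparing them, we find $\ell'\in\Lambda'_U$ with
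\begin{equation}\label{eq:first}
\ell(p_i,\cdot)=a_i\,\ell'(p_i,\cdot)\qquad(i=1,\dots,r).
\end{equation}
In particular $H=\{v\in P\colon\ell(U,v)=0\}$ also satisfies $\ell'(U,H)=0$. The space $U\oplus H$ has codimension at most $r$ in $V$, and $U$ lies in the radical of $\ell|_{U\oplus H}$. Hence
\begin{equation}\label{eq:rank}
\rk\ell|_H\ge\rk\ell-2r>2r.
\end{equation}

Let $v\in T\cap H^r$, and choose a curve $sv+s^2y+O(s^3)$ in $\cU$. We take the coefficient of $s^2$ in \eqref{eq:curve}, once for $\ell$ and $\theta$, and once for $\ell'$ and $\theta'$. The derivatives of the $a_{ij}$ do not contribute, because $v\in H^r$. We obtain
\[
\sum_i\bigl(2\ell(p_i,y_i)+\ell(v_i,v_i)\bigr)=0,\qquad
\sum_ia_i\bigl(2\ell'(p_i,y_i)+\ell'(v_i,v_i)\bigr)=0.
\]
By \eqref{eq:first}, the terms involving $y$ cancel in the difference. So the quadratic form
\[
q(v)=\sum_{i=1}^r(\ell-a_i\ell')(v_i,v_i)
\]
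on $H^r$ vanishes on $T\cap H^r$. This subspace has codimension at most $c-1\le r$ in $H^r$, since the equation of $T$ given by $\ell$ holds on all of $H^r$. Therefore
\[
\sum_{i=1}^r\rk\,(\ell-a_i\ell')|_H=\rk q\le2r.
\]
If $a_i\ne a_j$ for some $i$ and $j$, then $\ell$ is a linear combination of $\ell-a_i\ell'$ and $\ell-a_j\ell'$. This gives $\rk\ell|_H\le2r$, contrary to \eqref{eq:rank}. So all $a_i$ are equal.
\end{proof}

\begin{prop}\label{prop:span}
Let $L$ be admissible, and let $(\cU,\theta)$ be a chart of rank $r$ and codimension $c\le r+1$. Then each $\theta(U)$ spans an extreme ray of $L^+$, and together these tensors span $L$.
\end{prop}

\begin{proof}
The faces belonging to the $U\in\cU$ all have the same dimension, by Lemmas~\ref{lem:stable} and~\ref{lem:tangent}. If they were not rays, then on a smaller chart we could choose a second map $\theta'$ that is nowhere proportional to $\theta$. This contradicts Proposition~\ref{prop:second} with $L'=L$.

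Next we choose a suitable point of $\cU$. Call $\ell\in\Lambda_U$ \emph{special} if the image of $U$ in $V/\rad\ell$ has dimension at most two. By Lemma~\ref{lem:iso} and \eqref{eq:num}, the pairs $(U,\ell)$ with $U\in\Gr_r$ and $\ell\ne0$ special form a set of dimension at most
\[
g_r+\max_{m\ge1}\bigl(\kappa m-\tfrac12(r-2)m\bigr)\le g_r-2<\dim\cU+r.
\]
So we can fix $U\in\cU$ such that $\Lambda_U$ contains no $r$-dimensional space of special forms. Write $\theta(U)=\sum_{i=1}^r p_i\otimes p_i$.

Let $\lambda$ be a symmetric bilinear form that annihilates $\theta(\cU)$. We have to show $\lambda\in\Lambda$. By the first paragraph, $\lambda$ annihilates all tensors of rank $r$ in $L^+$ near $\theta(U)$. They form the transversal intersection of $L$ with the manifold of psd tensors of rank $r$. Thus $\lambda$ lies in the sum of the two conormal spaces. After subtracting an element of $\Lambda$, we may assume that $K=\rad\lambda$ contains $U$.

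Now \eqref{eq:curve} shows that $\sum\lambda(v_i,v_i)$ vanishes on the tangent space $T\subseteq P^r$. Hence $r\cdot\rk\lambda\le2c\le2r+2$, so $\rk\lambda\le2$. Suppose $\lambda\ne0$. The image of $T$ in $(V/K)^r$ is totally isotropic for a nondegenerate form, which is definite if $\rk\lambda=1$. In both cases this image has codimension at least $r$. By Lemma~\ref{lem:tangent}, there is then an $r$-dimensional space of $\ell\in\Lambda_U$ with $\ell(U,K)=0$. These forms are special, since $K$ has codimension at most two. This contradicts the choice of $U$, so $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $V'$ with $V$ and choose $\Omega$ as in Proposition~\ref{prop:linear}. We show that $L=L'$. Let $M',r',\kappa'$ be the numbers attached to $L'$. By symmetry we may assume $M\le M'$.

By Lemma~\ref{lem:stable}(iii), the spaces $L$ and $L'$ have the same stable subspaces below $\Omega$. One of these has dimension $r+1$ by Proposition~\ref{prop:descent}(i). Hence $t(r)<M\le M'\le t(r+1)$, that is, $r'=r$.

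Nonzero elements of $\Lambda$ have rank at least two. So the $U\in\Gr_r$ that are not transversal for $L$ form a set of codimension at least
\[
\min_{m\ge2}\bigl(rm-D(m)\bigr)\ge2(r-\kappa)>r+1.
\]
The same holds for $L'$. By Proposition~\ref{prop:descent}(ii), there is therefore a set $\cU$ of subspaces below $\Omega$, of codimension at most $r+1$ in $\Gr_r$, that carries a chart $(\cU,\theta)$ for $L$ and a chart $(\cU,\theta')$ for $L'$. The tensors $\theta(U)$ lie in $L'$ by Proposition~\ref{prop:second}, and they span $L$ by Proposition~\ref{prop:span}. So $L\subseteq L'$, and $M\le M'$ gives equality.
\end{proof}

\begin{rem}\label{rem:span}
The proof shows two further facts. The identification of Proposition~\ref{prop:linear} itself carries $L$ onto $L'$. Moreover, $L$ is spanned by extreme rays of $L^+$ whose images lie below $\Omega$.
\end{rem}

Together with Example~\ref{ex:general}, the theorem gives the following.

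\begin{cor}
Let $2N-1\le M\le N^2/64$. There is a nonempty Zariski open set of subspaces of codimension $M-1$ in $\sy\R^N$ with the following property. If two of its members $L$ and $L'$ contain positive definite tensors, and if $L^+$ and $L'^+$ have isomorphic face lattices, then $L'=BLB^T$ for some $B\in\GL_N(\R)$. \qed
\end{cor}

\section{Recovering the form}\label{sec:gram}

We return to Example~\ref{ex:gram}, so that $N=\dim\Rx_d$ and $M=\dim\Rx_{2d}$. For a space $K$ of forms, let $K^2$ be the span of the products of two of its elements.

\begin{lem}\label{lem:square}
Every subspace $K\subseteq\C[\underline x]_d$ satisfies $\dim K^2\ge M\,(\dim K/N)^2$.
\end{lem}

\begin{proof}
Let $E$ be the set of exponents of the leading monomials of $K$ in some monomial order. Then $|E|=\dim K$ and $\dim K^2\ge|E+E|$.

Choose a point $z$ uniformly in the probability simplex in $\R^n$. Given $z$, let $\alpha$ and $\beta$ be independent multinomial vectors, each with $d$ trials and probabilities $z$. For an exponent $\delta$ of degree $e$, the average of $\binom e\delta z^\delta$ over the simplex is $e!\,(n-1)!/(e+n-1)!$, which does not depend on $\delta$. So $\alpha$ is uniformly distributed on the exponents of degree $d$, and $\alpha+\beta$ is uniformly distributed on those of degree $2d$. By the Cauchy--Schwarz inequality,
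\[
\frac{|E+E|}{M}\ \ge\ \Pr(\alpha\in E,\ \beta\in E)=\mathbb E\bigl[\Pr(\alpha\in E\mid z)^2\bigr]\ \ge\ \Bigl(\frac{|E|}N\Bigr)^2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:adm}
If $N^2\ge64M$, then $L_f$ is admissible for every $f\in\interior\Sigma_{n,2d}$.
\end{cor}

\begin{proof}
The products of $N$ distinct monomials include at least $2N-1$ distinct monomials, so $M\ge2N-1$. Consider the variety of functionals $\ell$ on $\C[\underline x]_{2d}$ for which $(p,q)\mapsto\ell(pq)$ has rank $m$. At a point with radical $K$, every tangent vector annihilates $K^2$. This is the usual description of tangent spaces to catalecticant varieties \cite{ik}. Since $\dim K=N-m$, Lemma~\ref{lem:square} gives \eqref{eq:adm}.
\end{proof}

\begin{thm}\label{thm:gram}
Let $f\in\interior\Sigma_{n,2d}$ and $f'\in\interior\Sigma_{n',2d'}$, where both $(n,d)$ and $(n',d')$ satisfy $N^2\ge64M$. If $\gram(f)$ and $\gram(f')$ have isomorphic face lattices, then $(n,d)=(n',d')$ and $f'=f\circ A$ for some $A\in\GL_n(\R)$. Every affine isomorphism $\gram(f)\to\gram(f')$ is induced by such a matrix $A$, which is unique up to sign.
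\end{thm}

\begin{proof}
The hypothesis forces $n\ge2$ and $d\ge4$, see Remark~\ref{rem:range}. By Corollary~\ref{cor:adm} and Theorem~\ref{thm:main}, there is a linear isomorphism $\gamma$ between the spaces of forms of degrees $d$ and $d'$ that carries $L_f$ onto $L_{f'}$. Let $I$ and $I'$ be the kernels of the two multiplication maps. We claim that $\gamma$ carries $I$ onto $I'$.

Any two factorizations of a monomial into two monomials of degree $d$ are connected by exchanges of single variables. So $I$ is spanned by the symmetrizations of
\[
x_iu_1\otimes x_ju_2-x_iu_2\otimes x_ju_1,
\]
where $u_1\ne u_2$ are monomials of degree $d-1$. Choose a third such monomial $u_3$, and put $a_h=\gamma(x_iu_h)$ and $b_h=\gamma(x_ju_h)$. Since $I\subseteq L_f$, there are constants $c_{hl}$ with $a_hb_l-a_lb_h=c_{hl}f'$. The determinant with rows $a,a,b$ vanishes, so
\[
(c_{23}a_1-c_{13}a_2+c_{12}a_3)\,f'=0.
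\]
As $a_1,a_2,a_3$ are linearly independent, $c_{12}=0$. Hence $\gamma$ carries $I$ into $I'$, and the claim follows by symmetry.

The quadrics in $I$ and $I'$ cut out the Veronese embeddings of $\mathbb P^{n-1}$ and $\mathbb P^{n'-1}$. So the transpose of $\gamma$ restricts to an isomorphism $\mathbb P^{n'-1}\to\mathbb P^{n-1}$ over $\R$. Thus $n=n'$, and the isomorphism is given by some $A\in\GL_n(\R)$. Since $\gamma$ is bijective, $d=d'$. The Veronese variety is irreducible and spans its ambient space, so $\gamma$ is a scalar multiple of $p\mapsto p\circ A$. As $\gamma$ carries $L_f^+$ onto $L_{f'}^+$, the form $f\circ A$ is a positive multiple of $f'$. After scaling $A$, the two are equal.

Now let $\sigma\colon\gram(f)\to\gram(f')$ be an affine isomorphism. Apply the above to the lattice isomorphism that it induces, and compose $\sigma$ with the inverse of the map induced by $A$. By Proposition~\ref{prop:linear} and Remark~\ref{rem:span}, the resulting automorphism of $\gram(f)$ fixes a set of extreme points that spans $L_f$. So it is the identity.

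Finally, suppose that $A$ fixes $f$ and induces the identity on $\gram(f)$. Then $p\mapsto p\circ A$ preserves every hyperplane in a nonempty open set of facial hyperplanes. So this map is scalar, and hence so is $A$. Now $f\circ A=f$ gives $A=\pm1$.
\end{proof}

\begin{cor}\label{cor:final}
Assume $N^2\ge64M$, and let $f\in\interior\Sigma_{n,2d}$.
\begin{enumerate}
\item The group of affine automorphisms of $\gram(f)$ is isomorphic to
\[
\{A\in\GL_n(\R)\colon f\circ A=f\}/\{\pm1\}.
\]
\item The forms in $\interior\Sigma_{n,2d}$ with the same face lattice as $f$ form a set of dimension at most $n^2$. In every nonempty open subset of $\interior\Sigma_{n,2d}$, uncountably many non-isomorphic face lattices occur.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is contained in Theorem~\ref{thm:gram}. The set in (ii) is the orbit of $f$ under $\GL_n(\R)$. Since $n^2<M$, countably many orbits cannot cover an open set.
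\end{proof}

\begin{rem}\label{rem:range}
We have
\[
\frac{N^2}{M}=\prod_{i=1}^{n-1}\Bigl(1+\frac{d^2}{i(2d+i)}\Bigr).
\]
For $n\ge2$ this increases with $n$ and with $d$. It is unbounded in $d$, and it tends to $\binom{2d}{d}$ as $n\to\infty$. Since $\binom63=20$ and $\binom84=70$, the hypothesis $N^2\ge64M$ never holds for $d\le3$, and it holds for all but finitely many $(n,d)$ with $n\ge2$ and $d\ge4$. For $n=2,3,4$ it holds from $d=127,\,21,\,12$ on, respectively. We have not tried to optimize the constant $64$.

The hypothesis cannot simply be dropped. The Gram spectrahedron of a general positive binary sextic has dimension $3$ and no faces of dimension $1$ or $2$ \cite[\S6]{scheiderer}, so these sextics all have isomorphic face lattices. We do not know whether the theorem holds for quartics or sextics in sufficiently many variables. The restriction to the interior of $\Sigma_{n,2d}$ is also necessary: the inequivalent forms $x_1^{2d}$ and $x_1^{2d-2}x_2^2$ both have a single point as their Gram spectrahedron.
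\end{rem}

\end{document}
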